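# Symmetrized topological complexity of spheres and tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $m\le \mathrm{TC}^\Sigma_m(X)\le m\operatorname{cat}(X)$ for every non-contractible connected CW complex $X$ of finite type. In particular $\mathrm{TC}^\Sigma_m(S^n)=m$ for all $m\ge2$ and $n\ge1$, which answers a question of Grant. We also compute the invariant for all tori:
$$\mathrm{TC}^\Sigma_m(T^d)=d(m-1)+\min\{d,\nu(m)\},$$
where $\nu(m)$ is the largest exponent in the prime factorization of $m$. The case $m=d=2$ settles a problem of González.

## 1. Introduction

Throughout, $m\ge2$, and $G=\Sigma_m$ acts on $X^m$ by permuting coordinates. Call a $G$-invariant open set $U\subset X^m$ *good* if its inclusion is $G$-homotopic to a map with values in the diagonal $\{(x,\dots,x)\}$. Such a homotopy is the same as an equivariant local section of the fibration that sends $m$ paths with a common starting point to their endpoints.

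The *symmetrized topological complexity* $\mathrm{TC}^\Sigma_m(X)$ of Basabe, González, Rudyak and Tamaki [BGRT] is the least $k$ such that $k+1$ good sets cover $X^m$. Dropping equivariance gives Rudyak's invariant $\mathrm{TC}_m(X)\le \mathrm{TC}^\Sigma_m(X)$. We write $\mathrm{TC}^\Sigma=\mathrm{TC}^\Sigma_2$ and normalize Lusternik–Schnirelmann category by $\operatorname{cat}(\mathrm{pt})=0$.

The *symmetric topological complexity* $\mathrm{TC}^S(X)$ of Farber and Grant [FG], normalized as in [Gr], is the least number of good sets covering the complement of the diagonal in $X^2$. For ENRs, $\mathrm{TC}^\Sigma\le \mathrm{TC}^S\le \mathrm{TC}^\Sigma+1$ [BGRT, Proposition 4.2].

### Previously known results

**Upper bound.** Grant [Gr, Theorems 4.2 and 7.1] proved that an $s$-connected polyhedron satisfies
$$\mathrm{TC}^\Sigma_m(X)\le \frac{m\dim X}{s+1}.\tag{1}$$
By homotopy invariance, dimension can be replaced by homotopy dimension; compare [AD].

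**Spheres.** Grant [Gr, Theorem 6.1] proved $\mathrm{TC}^\Sigma_2(S^n)=2$ for all $n$. The circle was also treated by Davis [Da]. Rudyak's computation of $\mathrm{TC}_m(S^n)$ [Ru] and (1) give $\mathrm{TC}^\Sigma_m(S^n)=m$ for even $n$. For odd $n$ they give $m-1$ or $m$, and deciding between these is the question left open in [Gr, §7]. For even $m$ and $n>1$, the value $m$ follows from Grant's cup product calculation applied to the subgroup $(\Sigma_2)^{m/2}$, and we claim no novelty in that case. Torres-Giese [TG] gives further estimates for $\mathrm{TC}^\Sigma_m$.

**Tori.** The value $\mathrm{TC}_m(T^d)=d(m-1)$ [BGRT] and (1) give $d(m-1)\le \mathrm{TC}^\Sigma_m(T^d)\le dm$. González [Go] proved
$$3\le \mathrm{TC}^\Sigma(T^2)\le \mathrm{TC}^S(T^2)\le4,$$
and singled out $T^2$ as the only closed surface for which these two invariants were unknown.

### New results

**Theorem A.** *Let $X$ be a connected CW complex. Then*
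$$\mathrm{TC}^\Sigma_m(X)\le m\operatorname{cat}(X).$$
*If $X$ is of finite type and not contractible, then*
$$\mathrm{TC}^\Sigma_m(X)\ge m.$$
*In particular, $\mathrm{TC}^\Sigma_m(S^n)=m$ for all $m\ge2$ and $n\ge1$.*

The upper bound implies (1), because $\operatorname{cat}X\le\dim X/(s+1)$. It can be smaller than (1) by an arbitrarily large amount, for example for $S^2\vee S^n$.

**Theorem B.** *Let $\nu(m)$ be the largest $r$ such that $p^r\mid m$ for some prime $p$. For all $m\ge2$ and $d\ge1$,*
$$\mathrm{TC}^\Sigma_m(T^d)=d(m-1)+\min\{d,\nu(m)\}.$$

For example, $\mathrm{TC}^\Sigma_m(T^2)$ is $2m-1$ if $m$ is squarefree and $2m$ otherwise. The difference $\mathrm{TC}^\Sigma_m-\mathrm{TC}_m$ takes every positive integer value on tori as $m$ and $d$ vary.

**Theorem C.** *For all $d\ge1$, $\mathrm{TC}^S(T^d)=\mathrm{TC}^\Sigma(T^d)=d+1$.*

With the results collected in [Go], this completes the computation of both invariants for closed surfaces.

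Several of the methods have precedents. Section 2 adapts the usual proof of the product inequality for category. Section 3 is an equivariant analogue of the description of topological complexity of aspherical spaces in [FGLO]. Section 6 combines Özaydin's idea of constructing equivariant maps one prime at a time [Öz] with a stable Euler class, as in [KW]. The class $b$ in Section 7 is modelled on the canonical classes of Schwarz [Sc] and Costa–Farber [CF].

## 2. The upper bound in Theorem A

Let $c=\operatorname{cat}X<\infty$. Choose an open cover $U_0,\dots,U_c$ of $X$, homotopies $h_j$ from the inclusions of the $U_j$ to one common constant map, and a subordinate partition of unity $\rho_0,\dots,\rho_c$. For $a\in\{0,\dots,c\}^m$ put
$$|a|=\sum_i a_i,\qquad \varphi_a(x)=\prod_i\rho_{a_i}(x_i),$$
$$O_a=\{x\in X^m:\ \varphi_a(x)>0,\ \ \varphi_a(x)>\varphi_b(x)\text{ for all }b\ne a\text{ with }|b|=|a|\}.$$

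These open sets cover $X^m$. Indeed, given $x$, let $a_i$ be the least index $j$ maximizing $\rho_j(x_i)$. Then $a$ maximizes $\varphi_a(x)$. Any other maximizer $b$ has $b_i\ge a_i$ for all $i$, and hence $|b|>|a|$. So $x\in O_a$.

For fixed $j\in\{0,\dots,mc\}$, the sets $O_a$ with $|a|=j$ are pairwise disjoint, and $gO_a=O_{ga}$. The homotopies $h_{a_1}\times\dots\times h_{a_m}$ on these sets therefore combine to a $G$-homotopy of their union to a point of the diagonal. This gives $mc+1$ good sets covering $X^m$. ∎

We will also use that $\mathrm{TC}^\Sigma_m(X)\le \mathrm{TC}^\Sigma_m(X')$ when $X$ is a homotopy retract of $X'$. To see this, take $i:X\to X'$ and $q:X'\to X$ with $qi\simeq\mathrm{id}$. The coordinatewise map $(qi)^{\times m}$ is $G$-homotopic to the identity, so $i^{\times m}$ pulls good sets back to good sets.

## 3. Tori: an equivariant reformulation

Let $V=\mathbb R^d$, $\Lambda=\mathbb Z^d$, $T=V/\Lambda$ and $N=d(m-1)$. Write $T[q]$ for the $q$-torsion subgroup of $T$, and $\Delta:V\to V^m$ for the diagonal. Put
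$$Y=V^m/\Delta\Lambda,\qquad W=V^m/\Delta V,\qquad D=\Lambda^m/\Delta\Lambda,\qquad \Gamma=D\rtimes G.$$
Then $W$ is a Euclidean space of dimension $N$, and $D$ is a lattice in it. The group $\Gamma$ acts on $Y$, $W$ and $D$. Its action on $W$ is proper, cocompact and by affine isometries. Its action on $D$ is transitive, and the stabilizer of $0$ is $G$.

The projection $Y\to T^m$ is a regular covering with deck group $D$. Lifting an equivariant triangulation of $T^m$ makes $Y$ a $\Gamma$-CW complex of dimension $dm$ with finitely many orbits of cells.

Define a homomorphism
$$\tau:\Gamma\to T[m],\qquad \tau(\lambda,g)=\frac1m\sum_i\lambda_i \bmod\Lambda.$$
The map $y\mapsto([y],\frac1m\sum y_i)$ identifies $Y$ with $W\times T$, and in these coordinates
$$\gamma(w,t)=(\gamma w,\ t+\tau(\gamma)).\tag{2}$$

**Lemma 3.1.** *An invariant open set $U\subset T^m$ is good if and only if its preimage $\widetilde U\subset Y$ admits a continuous $\Gamma$-map to the discrete set $D$.*

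*Proof.* The preimage of the diagonal of $T^m$ is $D\times T$. A $G$-homotopy deforming $U$ into the diagonal lifts to a homotopy deforming $\widetilde U$ into $D\times T$. By uniqueness of lifts, this homotopy is $\Gamma$-equivariant. Project its final map to $D$.

Conversely, let $\delta:\widetilde U\to D$ be a $\Gamma$-map. The homotopy $((1-s)w+s\delta(w,t),\,t)$ is $\Gamma$-equivariant, so it descends to the required homotopy of $U$. ∎

Let $J_k$ be the join of $k+1$ copies of $D$. It is a $k$-dimensional $\Gamma$-CW complex. For $H\le\Gamma$, the fixed set $J_k^H$ is the join of $k+1$ copies of $D^H$. It is therefore $(k-1)$-connected if $D^H\neq\emptyset$, and empty otherwise.

Let $K\le\Gamma$, and let $Q$ be a $K$-space with metrizable orbit space. A $K$-map $Q\to J_k$ exists if and only if $Q$ is covered by $k+1$ invariant open sets that admit $K$-maps to $D$. In one direction, pull back the sets on which a join coordinate is positive. In the other, use a partition of unity on $Q/K$. Hence
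$$\mathrm{TC}^\Sigma_m(T)\le k\iff\text{there is a $\Gamma$-map }W\times T\to J_k.\tag{3}$$

**Lemma 3.2.**

(a) *Let $(w,t)\in Y$ lie over $x\in T^m$. Then $\tau(\Gamma_w)$ is the group of translations of $T$ preserving the multiset $\{x_1,\dots,x_m\}$. Its order divides $m$, and $\Gamma_w\cap\ker\tau\cong G_x$.*

(b) *A subgroup of $\ker\tau$ that fixes a point of $W$ fixes a point of $D$.*

*Proof.* (a) By (2), $a\in\tau(\Gamma_w)$ if and only if $(w,t+a)$ is in the $\Gamma$-orbit of $(w,t)$. This holds if and only if $(x_1+a,\dots,x_m+a)$ is in the $G$-orbit of $x$. The multiset is thus a sum of cosets of $\tau(\Gamma_w)$, which gives the divisibility. The group $\Gamma_w\cap\ker\tau$ is the stabilizer of $(w,t)$, and it projects isomorphically onto $G_x$.

(b) By (2), such a subgroup fixes a point of $Y$. The coordinatewise floor function $V^m\to\Lambda^m$ commutes with $G$ and with translations by $\Lambda^m$. It induces a $\Gamma$-equivariant function $Y\to D$, which is discontinuous but still takes fixed points to fixed points. ∎

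## 4. Tori: the lower bound

**Proposition 4.1.** *If $p$ is prime, $p^r\mid m$ and $1\le r\le d$, then $\mathrm{TC}^\Sigma_m(T)\ge N+r$.*

*Proof.* Let $T'\subset T$ be the subtorus given by the first $r$ coordinates, and let $A=T'[p]\cong(\mathbb Z/p)^r$. Choose $x\in T^m$ whose coordinates are distinct and form $m/p^r$ cosets of $A$. Let $(w_0,t_0)$ lie over $x$. By Lemma 3.2(a), $\tau$ is injective on $\Gamma_{w_0}$ and its image contains $A$. So some subgroup $\widetilde A\le\Gamma_{w_0}$ maps isomorphically onto $A$.

The lattice $mD$ is normal in $\Gamma$ and lies in $\ker\tau$. Put $K=mD\rtimes\widetilde A$, so that $K\cap\ker\tau=mD$. The stabilizers in $\Gamma$ of points of $Y$ and of $D$ lie in $\ker\tau$, and $mD$ acts freely on both. Hence $K$ acts freely on $Y$, on $D$, and on every $J_k$. It also preserves $W\times T'$.

Embed $T'=(S^1)^r$ in $E=(S^\infty)^r$. The group $A$ acts freely on $E$ by coordinatewise multiplication by $p$-th roots of unity, extending its action on $T'$. Let $B=W/mD$, an $N$-torus on which $A\cong\widetilde A$ acts. Then
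$$BK=(W\times E)/K=(B\times E)/A$$
is a classifying space for $K$. It contains the closed connected $(N+r)$-manifold
$$M=(W\times T')/K=(B\times T')/A,$$
and the inclusion $\iota:M\to BK$ classifies the covering $W\times T'\to M$.

Suppose $\mathrm{TC}^\Sigma_m(T)\le k$. By (3) there is a $K$-map $W\times T'\to J_k$. So $\iota$ factors up to homotopy through the $k$-dimensional complex $J_k/K$. It therefore suffices to show that $\iota^*$ is nonzero on $H^{N+r}(-;\mathbb F_p)$.

We use $\mathbb F_p$ coefficients. The manifold $M$ and the disc bundle below are $\mathbb F_p$-orientable, since either $p=2$ or $|A|$ is odd.

The group $A$ acts isometrically on $B$ and fixes the image of $w_0$. Let $O$ be a small closed ball around that point, and let $\theta$ be the Thom class of the $N$-disc bundle $(O\times E)/A\to E/A$. The base $E/A$ is a product of $r$ infinite lens spaces. The product $\xi\in H^r(E/A)$ of their degree-one generators restricts to a generator of $H^r(T'/A)$.

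By the Thom isomorphism, $\theta\xi$ restricts to a generator of $H^{N+r}(M_0,\partial M_0)$, where $M_0=(O\times T')/A$. This is a connected codimension-zero submanifold of $M$, so extension by zero is an isomorphism $H^{N+r}(M_0,\partial M_0)\to H^{N+r}(M)$. Thus the extension by zero of $\theta\xi$ to $BK$ has nonzero restriction to $M$. ∎

## 5. Tori: the upper bound at one prime

We will map $W\times T$ to a space of smaller dimension by collapsing circle factors of $T$. Over each $w\in W$ we must keep enough circles to detect the $p$-torsion of $\tau(\Gamma_w)$. The next lemma makes these choices coherently.

**Lemma 5.1.** *Let $B$ be a metric space and $F$ a field. For each $b\in B$, let a subspace $P_b\subset F^d$ and an integer $k(b)\ge\dim P_b$ be given. Assume that for each $b$,*
$$P_{b'}\subset P_b\quad\text{and}\quad k(b')\ge k(b)\qquad\text{for all $b'$ near $b$}.\tag{4}$$
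*Then there are open sets $U_1,\dots,U_d\subset B$ with the following property. For every $b$, the set $S(b)=\{i:b\in U_i\}$ has at most $k(b)$ elements, and the coordinate projection $F^d\to F^{S(b)}$ is injective on $P_b$.*

*Proof.* We use induction on $d$, the case $d=0$ being trivial. Let $x_d$ be the last coordinate function, $e_d$ the last basis vector, and $\mathrm{pr}:F^d\to F^{d-1}$ the projection that forgets $x_d$.

By (4), the set $Z=\{b:\dim P_b=k(b)\}$ is closed, and $b\mapsto P_b$ is locally constant on $Z$. So
$$Z_0=\{b\in Z:P_b\subset\ker x_d\}\qquad\text{and}\qquad Z_1=Z\setminus Z_0$$
are closed in $B$. The set $C=\{b:e_d\in P_b\}$ is also closed by (4), and it misses $Z_0$. Choose an open set $U_d\supset Z_1\cup C$ whose closure misses $Z_0$. Define
$$P'_b=\begin{cases}\mathrm{pr}(P_b\cap\ker x_d),&b\in U_d,\\ \mathrm{pr}(P_b),&b\notin U_d,\end{cases}\qquad k'(b)=\begin{cases}k(b)-1,&b\in\overline{U_d},\\ k(b),&b\notin\overline{U_d}.\end{cases}$$
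These data satisfy (4), because $U_d$ is open and $\overline{U_d}$ is closed.

We check that $\dim P'_b\le k'(b)$. This is clear unless $b\in Z\cap\overline{U_d}$. In that case $b\in Z_1\subset U_d$, so $\dim(P_b\cap\ker x_d)=k(b)-1$, as needed.

Let $U_1,\dots,U_{d-1}$ be given by the inductive hypothesis for $P'$ and $k'$. Then $|S(b)|\le k(b)$. Suppose $v\in P_b$ has zero coordinates at all indices in $S(b)$. Then $\mathrm{pr}(v)\in P'_b$, so $\mathrm{pr}(v)=0$ by the inductive hypothesis. Thus $v$ is a multiple of $e_d$. If $b\in U_d$, then $x_d(v)=0$. If $b\notin U_d$, then $e_d\notin P_b$. In both cases $v=0$. ∎

For a prime $p$, let $\Gamma_p$ be the preimage under $\tau$ of the Sylow $p$-subgroup of $T[m]$. It is a normal subgroup of finite index prime to $p$, and it contains $\ker\tau$. Let $v_p(m)$ be the exponent of $p$ in $m$.

We use two classical facts about covering dimension of compact metric spaces [En].

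- (Hurewicz.) If all fibres of a map $Q\to B$ have dimension at most $v$, then $\dim Q\le\dim B+v$.
- (Ostrand.) If $\dim Q\le k$, every open cover of $Q$ is refined by a cover consisting of $k+1$ families of pairwise disjoint open sets.

**Proposition 5.2.** *Let $W'\subset W$ be closed and $\Gamma$-invariant, with $\dim(W'/\Gamma_p)\le n$. Then there is a $\Gamma_p$-map $W'\times T\to J_{n+v_p(m)}$.*

*Proof.* Put $v=v_p(m)$ and $B=W'/\Gamma_p$, a compact metric space. For $w\in W'$ let
$$P_w=\tau(\Gamma_w)\cap T[p]\subset T[p]\cong\mathbb F_p^d.$$
This subspace depends only on the orbit of $w$. It has dimension at most $v$ by Lemma 3.2(a). Since the action is proper, $\Gamma_{w'}\subset\Gamma_w$ for $w'$ near $w$. So Lemma 5.1 applies on $B$ with $k\equiv v$.

Choose continuous functions $\rho_j:B\to[0,1]$ that are positive exactly on the resulting sets $U_j$, and regard them as functions on $W'$. Define
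$$Q=\{(w,z)\in W'\times\mathbb C^d:\ |z_j|=\rho_j(w)\text{ for }1\le j\le d\}.$$
Let $T$ act on $\mathbb C^d$ by coordinatewise rotation, and let $\Gamma_p$ act on $Q$ by $\gamma(w,z)=(\gamma w,\tau(\gamma)z)$. Then
$$W'\times T\to Q,\qquad (w,t)\mapsto\bigl(w,(\rho_j(w)e^{2\pi i t_j})_j\bigr)$$
is a $\Gamma_p$-map. It remains to find a $\Gamma_p$-map $Q\to J_{n+v}$.

Let $H\le\Gamma_p$ be the stabilizer of $(w,z)\in Q$. Then $\tau(H)$ is a $p$-subgroup of $\tau(\Gamma_w)$ whose elements have zero coordinates at all indices in $S(w)$. By Lemma 5.1 it has no element of order $p$, so it is trivial. By Lemma 3.2(b), $H$ fixes a point of $D$.

The action on $Q$ is proper and isometric, so $(w,z)$ has an $H$-invariant open neighbourhood $O$ with $\gamma O\cap O=\emptyset$ for $\gamma\in\Gamma_p\setminus H$. We obtain $\Gamma_p$-maps $\Gamma_pO\to\Gamma_p/H\to D$. Thus $Q/\Gamma_p$ is covered by open sets whose preimages admit $\Gamma_p$-maps to $D$.

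The space $Q/\Gamma_p$ is compact and metrizable. Each fibre of its projection to $B$ is the quotient of a torus of dimension at most $v$ by a finite group of translations, so it is again such a torus. By Hurewicz's theorem, $\dim(Q/\Gamma_p)\le n+v$.

Now refine the cover by $n+v+1$ families of pairwise disjoint open sets. The preimage of the union of each family admits a $\Gamma_p$-map to $D$. This gives the required map $Q\to J_{n+v}$. ∎

## 6. Assembling the primes

**Lemma 6.1.** *Let $\Gamma$ be a discrete group and $k\ge2$. Let $Y$ be a $\Gamma$-CW complex with finitely many orbits of cells and $\dim Y\le2k-2$. Let $J$ be a $\Gamma$-CW complex such that $J^H$ is nonempty and $(k-1)$-connected for every isotropy group $H$ of $Y$.*

*Suppose that for each prime $p$ there is a normal subgroup $\Gamma_p$ of finite index prime to $p$, containing all isotropy groups of $Y$, together with a $\Gamma_p$-map $Y\to J$. Then there is a $\Gamma$-map $Y\to J$.*

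*Proof.* We use the following standard consequence of induction over cells. If a $\Gamma$-map $E\to E'$ is $c$-connected on $H$-fixed sets for all isotropy groups $H$ of $Y$, and $\dim Y<c$, then $[Y,E]^\Gamma\to[Y,E']^\Gamma$ is bijective.

*Step 1: reduction to a stable class.* Let $E_0$ be the unreduced suspension of $J$, with fixed poles $s_-$ and $s_+$, based at $s_-$. Let $E_j=\Sigma^jE_0$, with trivial action on the suspension coordinates. Let $\mathcal P$ be the space of paths in $E_0$ from $s_-$ to $s_+$.

Apply the Freudenthal suspension theorem to the fixed sets of each isotropy group of $Y$. On these fixed sets, the natural map $J\to\mathcal P$ is $(2k-1)$-connected, and $E_0\to\Omega^jE_j$ is $(2k+1)$-connected. By the first statement, it suffices to find a $\Gamma$-map $Y\to\mathcal P$. Such a map is a $\Gamma$-homotopy between the constant maps $s_-,s_+:Y\to E_0$.

For $K\le\Gamma$ and a $K$-CW complex $X$, define abelian groups
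$$h^q_K(X)=\operatorname*{colim}_j\ \pi_{j-q}\operatorname{Map}^K(X,E_j),\qquad q\in\mathbb Z.$$
Here the space of unbased $K$-maps is based at the constant map to the base point. These functors are $K$-homotopy invariant. They have Mayer–Vietoris sequences, because $\operatorname{Map}^K(-,E_j)$ takes a union of two subcomplexes to a homotopy pullback.

By the second connectivity statement, $[Y,E_0]^\Gamma\to h^0_\Gamma(Y)$ is bijective. So it suffices to show that the class $\eta\in h^0_\Gamma(Y)$ of the constant map $s_+$ is zero. A $\Gamma_p$-map $Y\to J$ gives a $\Gamma_p$-homotopy from $s_-$ to $s_+$. Hence $\eta$ restricts to zero in $h^0_{\Gamma_p}(Y)$ for every $p$.

*Step 2: restriction is injective at $p$.* For a $\Gamma$-CW complex $X$, the finite group $\Phi=\Gamma/\Gamma_p$ acts on $\operatorname{Map}^{\Gamma_p}(X,E_j)$ by conjugation. Restriction defines a natural map
$$h^*_\Gamma(X)\otimes\mathbb Z_{(p)}\longrightarrow\bigl(h^*_{\Gamma_p}(X)\otimes\mathbb Z_{(p)}\bigr)^\Phi.\tag{5}$$
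Since $p\nmid|\Phi|$, taking $\Phi$-invariants is exact on $\mathbb Z_{(p)}[\Phi]$-modules. So both sides have Mayer–Vietoris sequences, and (5) respects them.

Suppose $X=\Gamma/H$ with $H\le\Gamma_p$. Then $\Phi$ permutes the $\Gamma_p$-orbits in $X$ simply transitively. Consequently $\operatorname{Map}^{\Gamma_p}(X,E_j)$ is a product of copies of $E_j^H=\operatorname{Map}^\Gamma(X,E_j)$, permuted simply transitively by $\Phi$, and restriction is the diagonal map. So (5) is an isomorphism for such $X$.

By the five lemma and induction on the dimension and the number of orbits of cells, (5) is an isomorphism for $X=Y$. Therefore $\eta$ vanishes in $h^0_\Gamma(Y)\otimes\mathbb Z_{(p)}$ for every prime $p$, and so $\eta=0$. ∎

**Proof of Theorem B.** Proposition 4.1 with $r=\min\{d,\nu(m)\}$ gives the lower bound. Section 2 gives $\mathrm{TC}^\Sigma_m(T)\le md=N+d$. It remains to show $\mathrm{TC}^\Sigma_m(T)\le k$, where $k=N+\nu(m)\ge2$.

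For each prime $p$, the space $W/\Gamma_p$ is the quotient of an $N$-torus by a finite group of isometries, so it has dimension $N$. Proposition 5.2 gives a $\Gamma_p$-map $Y\to J_{N+v_p(m)}\subset J_k$.

Every isotropy group $H$ of $Y$ lies in $\ker\tau\subset\Gamma_p$. It fixes a point of $D$ by Lemma 3.2(b), so $J_k^H$ is nonempty and $(k-1)$-connected. Finally,
$$\dim Y=dm\le2d(m-1)=2N\le2k-2.$$
Lemma 6.1 gives a $\Gamma$-map $Y\to J_k$, and (3) completes the proof. ∎

**Proof of Theorem C.** Theorem B gives $\mathrm{TC}^S(T)\ge \mathrm{TC}^\Sigma(T)=d+1$.

For the reverse inequality take $m=2$. The difference $y_1-y_2$ identifies $W$ with $\mathbb R^d$, $D$ with $\mathbb Z^d$, and $\Gamma=\Gamma_2$ with $\mathbb Z^d\rtimes\{\pm1\}$. The preimage in $Y$ of the complement of the diagonal is $(W\setminus D)\times T$.

Let $W'$ be the union of the boundaries of the cubes $\lambda+[-\frac12,\frac12]^d$ for $\lambda\in D$. Radial projection in each cube is a $\Gamma$-map $W\setminus D\to W'$, and $\dim(W'/\Gamma)=d-1$. With Proposition 5.2 we obtain $\Gamma$-maps
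$$(W\setminus D)\times T\to W'\times T\to J_d.$$
By Lemma 3.1, $d+1$ good sets cover the complement of the diagonal. ∎

## 7. Spheres and the lower bound in Theorem A

Theorem B with $d=1$ gives $\mathrm{TC}^\Sigma_m(S^1)=m$. For the other odd spheres we exhibit an obstruction modulo $m$.

**Proposition 7.1.** *If $n\ge3$ is odd, then $\mathrm{TC}^\Sigma_m(S^n)\ge m$.*

*Proof.* For a $G$-space $Z$ and a $\mathbb ZG$-module $R$, let $H^*_G(Z;R)$ be the cohomology of $\operatorname{Hom}_G(C_*(Z),R)$, where $C_*$ denotes singular chains.

For an invariant subspace $U$, each $C_q(U)$ is a $\mathbb ZG$-direct summand of $C_q(Z)$, so pairs have long exact sequences. The prism operator, barycentric subdivision and the Alexander–Whitney map are natural, so they commute with $G$. The usual proofs therefore give $G$-homotopy invariance and relative cup products for invariant open sets. In particular, if $\beta\in H^*_G(Z;R)$ vanishes on each of $m$ invariant open sets covering $Z$, then $\beta^m=0$ in $H^*_G(Z;R^{\otimes m})$.

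*Step 1: a class that vanishes on good sets.* Let $M=(S^n)^m$. Let $L=\mathbb Z^m/\mathbb Z\mathbf 1$, where $\mathbf 1=e_1+\dots+e_m$ and $G$ permutes the basis vectors $e_i$. Choose an integral cocycle $u$ representing a generator of $H^n(S^n)$, and let $u_i$ be its pullback along the $i$-th projection. Then
$$b=\sum_i u_ie_i\in\operatorname{Hom}_G(C_n(M),L)$$
is a cocycle. It vanishes on the diagonal, because $\mathbf 1=0$ in $L$. So its class vanishes on every good set, and it suffices to prove $[b]^m\ne0$.

*Step 2: change of coefficients.* Define $\varepsilon:L\to\mathbb Z/m$ by $\varepsilon(e_i)=1$. Define $\varphi:L^{\otimes m}\to\mathbb Z/m$ by
$$\varphi(l_1\otimes\dots\otimes l_m)=\det(l_1,\dots,l_{m-1},\mathbf 1)\,\varepsilon(l_m).$$
This is well defined, and it is equivariant when $G$ acts on $\mathbb Z/m$ by the sign character. Expanding $b^m$ shows that $\varphi\circ b^m$ is the reduction modulo $m$ of the integral cocycle
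$$c=\sum_{g\in G}\operatorname{sgn}(g)\,u_{g(1)}\smile\dots\smile u_{g(m-1)}\smile(u_1+\dots+u_m).$$
This cocycle satisfies $c(g\sigma)=\operatorname{sgn}(g)c(\sigma)$.

In ordinary cohomology the classes $[u_i]$ anticommute and have square zero. Hence $[c]=m!\,[u_1]\cdots[u_m]$. We orient $M$ so that $c$ takes the value $m!$ on its fundamental class.

*Step 3: evaluation on a fundamental domain.* Triangulate $S^n$, and barycentrically subdivide the product cell structure of $M$. Order the vertices of each simplex by the dimensions of the corresponding cells. The simplicial chains then form a $G$-subcomplex of the singular chains, and an element of $G$ that preserves a simplex fixes it pointwise.

Points with nontrivial stabilizer have two equal coordinates, so they form a set of codimension $n\ge3$. Thus $G$ freely permutes the simplices of dimensions $mn$ and $mn-1$.

Put $\mathcal N=\sum_g\operatorname{sgn}(g)g\in\mathbb ZG$. Since $n$ is odd, the simplicial fundamental cycle $\mu$ satisfies $g\mu=\operatorname{sgn}(g)\mu$. By freeness, $\mu=\mathcal Nz$ for some integral simplicial chain $z$. Then $m!=c(\mu)=m!\,c(z)$, so
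$$c(z)=1.$$

Suppose that $\varphi\circ b^m=\delta a$ for a sign-equivariant cochain $a$ with values in $\mathbb Z/m$. Let $a_0$ be the simplicial cochain that equals $a$ on one $(mn-1)$-simplex from each orbit and is zero on all others. By freeness, $a=a_0\circ\mathcal N$ on simplicial $(mn-1)$-chains. In $\mathbb Z/m$ we get
$$1=c(z)=a(\partial z)=a_0(\mathcal N\partial z)=a_0(\partial\mu)=0,$$
a contradiction. Hence $[b]^m\neq0$. ∎

**Proof of the lower bound in Theorem A.** Let $X$ be a non-contractible connected CW complex of finite type, and let $\pi=\pi_1(X)$. We use the following published facts.

1. $m-1\le\operatorname{cat}(X^{m-1})\le \mathrm{TC}_m(X)$; see [CLOT, Theorem 1.47] and [BGRT].
2. If $\mathrm{TC}_m(X)=m-1$, then $\pi$ is torsion-free. If moreover $\pi=1$, then $X\simeq S^n$ for some odd $n\ge3$ [GLO, Theorem 3.4].
3. A finitely generated group of cohomological dimension at most one is free [St].
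4. Category does not increase on passing to a connected covering space or a homotopy retract. A map from a CW complex of category at most $k$ to an aspherical complex factors up to homotopy through a complex of dimension at most $k$ [CLOT, Sc].

Suppose $\mathrm{TC}^\Sigma_m(X)\le m-1$. By fact 1, $\operatorname{cat}(X^{m-1})=\mathrm{TC}_m(X)=m-1$. By fact 2 and Proposition 7.1, $\pi$ is nontrivial and torsion-free.

If $\pi$ is free, then $S^1$ is a homotopy retract of $X$. This contradicts $\mathrm{TC}^\Sigma_m(S^1)=m$.

So $\pi$ is not free, and by fact 3 we have $H^2(\pi;R)\ne0$ for some $\pi$-module $R$. The classifying map $X\to B\pi$ is $2$-connected, so it is injective on $H^2(-;R)$. Taking the cross product with the top class of $(S^1)^{m-2}$ shows that
$$X\times(S^1)^{m-2}\to B\pi\times(S^1)^{m-2}$$
is nonzero on $H^m(-;R)$. By fact 4, $\operatorname{cat}(X\times(S^1)^{m-2})\ge m$.

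Let $\widehat X$ be the covering of $X$ corresponding to an infinite cyclic subgroup of $\pi$. It has $S^1$ as a homotopy retract. By fact 4 again,
$$m\le\operatorname{cat}\bigl(X\times(S^1)^{m-2}\bigr)\le\operatorname{cat}\bigl(X\times\widehat X^{\,m-2}\bigr)\le\operatorname{cat}(X^{m-1})=m-1.$$
This contradiction proves $\mathrm{TC}^\Sigma_m(X)\ge m$. Since $\operatorname{cat}(S^n)=1$, the statement about spheres follows. ∎
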